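\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\argmin}{\mathop{\rm arg\,min}}

\begin{document}

\title{Sparse Group Lasso: An Elementary Proof of the Optimal Sample Complexity and Convergence Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cai, Zhang and Zhou on the recovery of simultaneously element-wise and group-wise sparse vectors by $\ell_1+\ell_{1,2}$ minimization. It rests on a H\"older-type inequality for the sparse group penalty, proved by cutting a vector into three pieces at two thresholds. The only probability needed is a union bound and a scalar Bernstein inequality. In the noiseless case, we obtain exact and stable recovery for sub-Gaussian designs at the optimal sample size, for all signals at once and with no irrepresentable condition. In the noisy case, a few more lines give the optimal error rate of the sparse group Lasso.
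\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \emph{double sparse regression} one observes $X\in\bbR^{n\times p}$ and
\begin{equation}\label{eq:model}
y=X\beta^*+\varepsilon .
\end{equation}
The $p$ coordinates are partitioned into $d$ known groups, the largest of size $b$. The unknown $\beta^*$ equals, or is close to, a vector with at most $s$ non-zero entries lying in at most $s_g$ groups. Write $\|\beta\|_{1,2}$ for the sum of the Euclidean norms of the groups of $\beta$. The sparse group Lasso \cite{simon} is
\begin{equation}\label{eq:sgl}
\hat\beta\in\argmin_\beta\ \|y-X\beta\|_2^2+\lambda\|\beta\|_1+\lambda_g\|\beta\|_{1,2},
\end{equation}
and its counterpart for $\varepsilon=0$ is the $\ell_1+\ell_{1,2}$ minimization
\begin{equation}\label{eq:min}
\hat\beta\in\argmin_\beta\ \lambda\|\beta\|_1+\lambda_g\|\beta\|_{1,2}\quad\text{subject to}\quad X\beta=y .
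\end{equation}
We always take $\lambda>0$ and $\lambda_g=\sqrt{s/s_g}\,\lambda$.

\subsection{The Recovery Theorem}

Let the rows of $X$ be independent sub-Gaussian vectors with a well-conditioned covariance matrix $\Sigma$, and suppose that
\begin{equation}\label{eq:m0}
n\ge Cm_0,\qquad m_0=s_g\log(d/s_g)+s\log(es_gb).
\end{equation}
The main theorem of Cai, Zhang and Zhou \cite[Theorem 1]{czz} says that \eqref{eq:min} recovers a given double sparse vector with probability at least $1-Ce^{-cn/s}$, provided its support $S$ satisfies the irrepresentable condition
\begin{equation}\label{eq:irrep}
\max_{i\notin S}\|\Sigma_{i,S}\Sigma_{S,S}^{-1}\|_2\le c/\sqrt s .
\end{equation}
For an arbitrary $\beta^*$ it gives, with the same probability,
\begin{equation}\label{eq:czz}
\|\hat\beta-\beta^*\|_2\le C\min_S\left(\frac{\|\beta^*_{S^c}\|_1}{\sqrt s}+\frac{\|\beta^*_{S^c}\|_{1,2}}{\sqrt{s_g}}\right),
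\end{equation}
where $S$ ranges over the sets that satisfy \eqref{eq:irrep} and make $\beta^*_S$ double sparse. Their Theorem 4 extends this bound to \eqref{eq:sgl}. The purpose of this paper is to prove both theorems, in a stronger form, by a short argument from first principles.

\subsection{Our Approach and Related Literature}

The proof in \cite{czz} constructs an approximate dual certificate by the golfing scheme, which splits the sample into about $\log(es)$ batches. It also needs tail bounds for soft-thresholded vectors, a restricted isometry property, and a two-level sorting of the error into blocks.

The closest later work is by Li, Zhang and Yin \cite{lzy}, who analyze \eqref{eq:sgl} for exactly sparse $\beta^*$ without a certificate. They use a restricted eigenvalue condition on the same cone as ours. Their work already dispenses with \eqref{eq:irrep} and improves $\log(es_gb)$ to $\log(es_gb/s)$, so we claim no priority for these two improvements. To control the noise they follow Bellec, Lecu\'e and Tsybakov \cite{blt}, combining three rearrangements of a vector, bounds on order statistics at every level of group sparsity, a Slope-type envelope, and a concentration inequality for the resulting Gaussian process. The conditions on the design are then verified for random matrices in a separate analysis. Another possible route is to bound the Gaussian width of the cone, a type of quantity studied for this penalty by Rao, Nowak, Cox and Rogers \cite{rao}, and then to invoke a general theorem on sub-Gaussian matrices such as \cite{lmpv}. That theorem depends on generic chaining.

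Our proof uses no certificate, sorting or chaining. One deterministic inequality, Lemma \ref{lm:holder}, controls both the design and the noise. It combines two existing ideas.
\begin{itemize}
\item Zhang, Li, Liu and Yin \cite[Sections 2.1 and 2.2]{zlly} study a non-convex algorithm that hard-thresholds first the entries and then the groups. They show by a two-case counting argument that the part of the noise surviving both steps is double sparse. We use their thresholds and their counting argument.
\item For ordinary sparsity, Loh and Wainwright \cite[supplement]{lw} extend a bound on a quadratic form from sparse vectors to all vectors by convexity. Related reductions appear in \cite{mpt,rz}. Our Lemma \ref{lm:re} follows this pattern.
\end{itemize}
The observation that connects them is that the two parts \emph{discarded} by the thresholding are small in exactly the norms dual to $\ell_1$ and $\ell_{1,2}$. A device designed for a non-convex algorithm therefore yields an inequality for the convex penalty. The remaining steps are standard: the cone inequality of Lemma \ref{lm:cone} is of the kind used in \cite{blt,lzy}, and recovery is deduced from a norm comparison on $\ker X$ as in Kashin and Temlyakov \cite{kt}. All steps are proved below, and no result of these papers is assumed.

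\subsection{Organization of the Paper}

Section \ref{sec:noiseless} states the recovery theorem and the three lemmas behind it. Section \ref{sec:noisy} treats noisy observations, and Section \ref{sec:disc} comments on the method. Section \ref{sec:proofs} contains the proofs. For completeness, Appendix \ref{sec:tech} proves the form of Bernstein's inequality that we use.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\ell_1+\ell_{1,2}$ Minimization in the Noiseless Case}\label{sec:noiseless}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation and Preliminaries}

As in \cite{czz}, $(j)\subseteq\{1,\dots,p\}$ is the $j$th group and $(G)=\bigcup_{j\in G}(j)$ for $G\subseteq\{1,\dots,d\}$. For $z\in\bbR^p$, the vector $z_S\in\bbR^p$ agrees with $z$ on $S$ and vanishes elsewhere. Put $\|z\|_{\infty,2}=\max_j\|z_{(j)}\|_2$. Cauchy--Schwarz in each group gives $|z^\top h|\le\|z\|_{\infty,2}\|h\|_{1,2}$. Fix integers $1\le s_g\le d$ and $s_g\le s\le s_gb$.

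\begin{Definition}[Admissible sets]
A set $S\subseteq\{1,\dots,p\}$ is admissible if it has at most $s$ elements and meets at most $s_g$ groups. A vector is $(s,s_g)$-sparse if its support is admissible.
\end{Definition}

Define the normalized penalty and the approximation error by
\[
\cP(\beta)=\frac{\|\beta\|_1}{\sqrt s}+\frac{\|\beta\|_{1,2}}{\sqrt{s_g}},\qquad
\rho(\beta)=\min_{S\text{ admissible}}\cP(\beta_{S^c}).
\]
The penalty in \eqref{eq:sgl} and \eqref{eq:min} is then $\lambda\sqrt s\,\cP(\beta)$. The sample size will be governed by
\[
m=s_g\log(ed/s_g)+s\log(es_gb/s).
\]
Note that $m\ge s$.

\subsection{Sample Complexity of Exact and Stable Recovery}

The design satisfies the same assumption as in \cite{czz}.

\begin{Assumption}[Sub-Gaussian design]\label{as:design}
The rows $X_1^\top,\dots,X_n^\top$ of $X$ are i.i.d.\ and centered. Their covariance matrix $\Sigma$ has all eigenvalues in $[c_{\min},C_{\max}]$, where $c_{\min}>0$, and
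\[
\bbE\exp(\alpha^\top\Sigma^{-1/2}X_i)\le\exp(\kappa^2\|\alpha\|_2^2/2)\qquad\text{for all }\alpha\in\bbR^p .
\]
\end{Assumption}

Enlarging $\kappa$ if necessary, we take $\kappa\ge1$, and we set $K=\kappa^2C_{\max}$. The choice $\alpha=\theta\Sigma^{1/2}u$ gives
\begin{equation}\label{eq:marginal}
\bbE\exp(\theta u^\top X_i)\le\exp(K\theta^2/2)\qquad\text{for }\theta\in\bbR,\ \|u\|_2=1 .
\end{equation}
From now on, $C$ and $c$ are positive constants depending only on $\kappa$, $c_{\min}$ and $C_{\max}$.

\begin{Theorem}[Exact and stable recovery]\label{th:noiseless}
Let Assumption \ref{as:design} hold and let $n\ge Cm$. With probability at least $1-2e^{-cn}$, for every $\beta^*\in\bbR^p$, every solution $\hat\beta$ of \eqref{eq:min} with $y=X\beta^*$ satisfies
\begin{equation}\label{eq:main}
\|\hat\beta-\beta^*\|_2\le\rho(\beta^*).
\end{equation}
In particular, whenever $\beta^*$ is $(s,s_g)$-sparse, it is the unique solution.
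\end{Theorem}

\begin{Remark}[Comparison with the original statement]\rm
Theorem \ref{th:noiseless} implies both parts of \cite[Theorem 1]{czz}. First, $m\le m_0+s_g\le2m_0$, so \eqref{eq:m0} is sufficient. Second, $e^{-cn}\le e^{-cn/s}$. Third, $\rho(\beta^*)$ is at most the minimum in \eqref{eq:czz}: intersecting any $S$ allowed there with the support of $\beta^*$ gives an admissible set and does not change $\beta^*_{S^c}$. For equal group sizes, $m$ has the order of the lower bounds in \cite[Theorems 2 and 3]{czz}.
\end{Remark}

\subsection{Proof Outline}

The key lemma says that a linear form which is small on $(s,s_g)$-sparse vectors is small on all vectors, measured in the norm $\|\cdot\|_2+\cP$. Finitely many test vectors suffice to check this.

\begin{Lemma}[H\"older-type inequality]\label{lm:holder}
For all $z,h\in\bbR^p$,
\begin{equation}\label{eq:holder}
|z^\top h|\le\bigl(\|h\|_2+\cP(h)\bigr)\max_{S\ \mathrm{admissible}}\|z_S\|_2 .
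\end{equation}
Consequently, there is a fixed set $\cU$ of at most $e^{3m}$ unit vectors such that, for all $z,h\in\bbR^p$,
\begin{equation}\label{eq:finite}
|z^\top h|\le2\bigl(\|h\|_2+\cP(h)\bigr)\max_{u\in\cU}|z^\top u| .
\end{equation}
\end{Lemma}

Applying \eqref{eq:finite} on each side of the matrix $X^\top X/n-\Sigma$ leaves at most $e^{6m}$ scalar averages to control. A union bound then gives the next lemma.

\begin{Lemma}[Restricted eigenvalue]\label{lm:re}
Let Assumption \ref{as:design} hold and let $n\ge Cm$. With probability at least $1-2e^{-cn}$,
\begin{equation}\label{eq:re}
\|Xh\|_2^2\ge\frac{nc_{\min}}2\|h\|_2^2\qquad\text{for all $h$ with }\cP(h)\le15\|h\|_2 .
\end{equation}
\end{Lemma}

Finally, the triangle inequality shows that an error $h=\hat\beta-\beta^*$ violating \eqref{eq:main} would lie in this cone, which is impossible because $Xh=0$.

\begin{Lemma}[Cone inequality]\label{lm:cone}
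For all $\beta,h\in\bbR^p$,
\[
\cP(\beta)-\cP(\beta+h)\le4\|h\|_2+2\rho(\beta)-\cP(h).
\]
\end{Lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sparse Group Lasso in the Noisy Case}\label{sec:noisy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Noise requires one more use of \eqref{eq:finite}, with $z=X^\top\varepsilon$, and no new lemma.

\begin{Theorem}[Estimation error]\label{th:noisy}
In model \eqref{eq:model}, let Assumption \ref{as:design} hold, let $\beta^*\in\bbR^p$ be arbitrary, and let $\varepsilon\sim N(0,\sigma^2I_n)$ be independent of $X$, with $\sigma>0$. Suppose that
\[
t\ge m,\qquad n\ge Ct,\qquad \lambda\ge C\sigma\sqrt{nt/s}.
\]
With probability at least $1-4e^{-t}$, every solution $\hat\beta$ of \eqref{eq:sgl} satisfies
\[
\|\hat\beta-\beta^*\|_2\le\max\left\{\frac{13\lambda\sqrt s}{c_{\min}n},\ \rho(\beta^*)\right\}.
\]
\end{Theorem}

\begin{Remark}[Choice of $t$]\rm
When $\lambda$ is a constant multiple of $\sigma\sqrt{nt/s}$, the bound is of order $\sigma\sqrt{t/n}+\rho(\beta^*)$. Taking $t=A(m_0+s_g)$ for a constant $A\ge1$ gives the sample size, tuning parameter and error bound of \cite[Theorem 4]{czz}. The failure probability is at most $4e^{-Am_0}$, compared with $Ce^{-Cm_0/s}$ there. Taking $t=m$ gives a squared error of order at most $\sigma^2m/n$ for $(s,s_g)$-sparse $\beta^*$, which is the order of the minimax lower bound in \cite[Theorem 5]{czz}.
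\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:disc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two obstacles to a direct proof are identified in \cite{czz}. One is that $\cP$ does not decompose over the support of $\beta^*$. However, its two summands decompose separately, over the support and over the active groups, and Lemma \ref{lm:cone} needs nothing more. The other is the difficulty of partitioning the error $h$ into ordered double sparse blocks. Lemma \ref{lm:holder} avoids this by leaving $h$ whole and splitting the vector $z$ against which it is tested. On that side three pieces are enough.

Little is lost in this step. Every $(s,s_g)$-sparse unit vector $h$ has $\|h\|_2+\cP(h)\le3$, so \eqref{eq:holder} determines the dual norm of $\|\cdot\|_2+\cP$ within a factor of $3$. We have not optimized the other constants. The lower bounds and the inference results of \cite{czz} are separate theorems, which we neither use nor reprove.

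%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Lemma \ref{lm:holder}}

We may assume $z\ne0$ and scale $z$ so that the maximum in \eqref{eq:holder} is $1$. Define the large entries and the heavy groups by
\[
L=\{i:|z_i|>1/\sqrt s\},\qquad H=\{j:\|z_{L\cap(j)}\|_2>1/\sqrt{s_g}\}.
\]
If $|G|\le s_g$, then $L\cap(G)$ has fewer than $s$ elements, since $s$ of them would form an admissible set $S$ with $\|z_S\|_2>1$. Thus $L\cap(G)$ is admissible whenever $|G|\le s_g$. It follows that $|H|<s_g$, since a set $G$ of $s_g$ heavy groups would have $\|z_{L\cap(G)}\|_2>1$. In particular, $L\cap(H)$ is admissible. Hence $z=z_{L\cap(H)}+z_{L^c}+z_{L\setminus(H)}$ with
\[
\|z_{L\cap(H)}\|_2\le1,\qquad\|z_{L^c}\|_\infty\le\frac1{\sqrt s},\qquad\|z_{L\setminus(H)}\|_{\infty,2}\le\frac1{\sqrt{s_g}} .
\]
Pairing each piece with $h$ gives $|z^\top h|\le\|h\|_2+\|h\|_1/\sqrt s+\|h\|_{1,2}/\sqrt{s_g}$, which is \eqref{eq:holder}.

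For \eqref{eq:finite} we use the usual nets. For each non-empty admissible $S$, take a maximal family of unit vectors supported in $S$ with mutual distances greater than $1/2$. In $\bbR^S$, the balls of radius $1/4$ around them are disjoint and lie in a ball of radius $5/4$, so the family has at most $5^s$ members. If $z_S\neq0$, some member $u$ is within $1/2$ of $z_S/\|z_S\|_2$, and then $z^\top u\ge\|z_S\|_2/2$. So the union $\cU$ of these families satisfies \eqref{eq:finite}. The number of admissible sets is at most
\[
\binom d{s_g}\sum_{k=0}^s\binom{s_gb}k\le\Bigl(\frac{ed}{s_g}\Bigr)^{s_g}\Bigl(\frac{es_gb}s\Bigr)^s=e^m ,
\]
and therefore $|\cU|\le5^se^m\le e^{3m}$. \quad$\square$

\subsection{Proof of Lemma \ref{lm:re}}

Let $D=X^\top X/n-\Sigma$ and $\delta=2^{-13}c_{\min}/K\le1$. For $u,v\in\cU$, the number $u^\top Dv$ is the centered average of the products $(u^\top X_i)(v^\top X_i)$. By \eqref{eq:marginal}, Bernstein's inequality (Lemma \ref{lm:bernstein}) and a union bound,
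\[
\max_{u,v\in\cU}|u^\top Dv|\le4K\delta
\]
except with probability $2e^{6m-n\delta^2/2}$. This is at most $2e^{-n\delta^2/4}$ when $n\ge24m/\delta^2$.

On this event, let $\cP(h)\le15\|h\|_2$. Apply \eqref{eq:finite} first with $z=Dh$ and then with $z=Du$:
\[
|h^\top Dh|\le32\|h\|_2\max_{u\in\cU}|h^\top Du|\le32^2\|h\|_2^2\max_{u,v\in\cU}|u^\top Dv|\le\frac{c_{\min}}2\|h\|_2^2 .
\]
Thus $\|Xh\|_2^2/n=h^\top\Sigma h+h^\top Dh\ge c_{\min}\|h\|_2^2/2$. \quad$\square$

\subsection{Proof of Lemma \ref{lm:cone}}

Let $S$ attain the minimum defining $\rho(\beta)$, and let $G$ index the groups that $S$ meets. Since $\beta_S$ vanishes outside $S\subseteq(G)$, the triangle inequality gives
\begin{align*}
\|\beta_S+h\|_1&\ge\|\beta_S\|_1+\|h\|_1-2\|h_S\|_1,\\
\|\beta_S+h\|_{1,2}&\ge\|\beta_S\|_{1,2}+\|h\|_{1,2}-2\|h_{(G)}\|_{1,2}.
\end{align*}
By Cauchy--Schwarz, $\|h_S\|_1\le\sqrt s\|h\|_2$ and $\|h_{(G)}\|_{1,2}\le\sqrt{s_g}\|h\|_2$. Hence
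\[
\cP(\beta_S)-\cP(\beta_S+h)\le4\|h\|_2-\cP(h).
\]
Replacing $\beta_S$ by $\beta$ changes each term on the left by at most $\cP(\beta_{S^c})=\rho(\beta)$. \quad$\square$

\subsection{Proof of Theorem \ref{th:noiseless}}

Work on the event \eqref{eq:re}, which does not depend on $\beta^*$. Let $h=\hat\beta-\beta^*$, so that $Xh=0$ and $\cP(\beta^*+h)\le\cP(\beta^*)$. Suppose that $\|h\|_2>\rho(\beta^*)$. By Lemma \ref{lm:cone},
\[
\cP(h)\le4\|h\|_2+2\rho(\beta^*)\le6\|h\|_2 .
\]
Then \eqref{eq:re} forces $h=0$, a contradiction. This proves \eqref{eq:main}. If $\beta^*$ is $(s,s_g)$-sparse, then $\rho(\beta^*)=0$ and $\hat\beta=\beta^*$. \quad$\square$

\subsection{Proof of Theorem \ref{th:noisy}}

Put $\mu=\lambda\sqrt s$ and $h=\hat\beta-\beta^*$. For each $u\in\cU$, apply Lemma \ref{lm:bernstein} with $\delta=\sqrt{8t/n}$ to the pairs $(\varepsilon_i,u^\top X_i)$, whose products have mean zero. If $C$ is large enough, then $\delta\le1$ and
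\[
\max_{u\in\cU}|\varepsilon^\top Xu|\le4\sigma\sqrt{8Knt}\le\mu/8
\]
except with probability $2e^{3m-4t}\le2e^{-t}$. Also, \eqref{eq:re} fails with probability at most $2e^{-cn}\le2e^{-t}$. Assume that both events hold.

Compare the objective in \eqref{eq:sgl} at $\hat\beta$ and at $\beta^*$, and then use \eqref{eq:finite} with $z=X^\top\varepsilon$ and Lemma \ref{lm:cone}:
\begin{align*}
\|Xh\|_2^2&\le2\varepsilon^\top Xh+\mu\bigl(\cP(\beta^*)-\cP(\beta^*+h)\bigr)\\
&\le\frac\mu2\bigl(\|h\|_2+\cP(h)\bigr)+\mu\bigl(4\|h\|_2+2\rho(\beta^*)-\cP(h)\bigr).
\end{align*}
If $\|h\|_2\le\rho(\beta^*)$, we are done. Otherwise
\[
0\le\|Xh\|_2^2\le\frac\mu2\bigl(13\|h\|_2-\cP(h)\bigr).
\]
So $\cP(h)\le13\|h\|_2$, and \eqref{eq:re} gives $nc_{\min}\|h\|_2^2\le13\mu\|h\|_2$. That is, $\|h\|_2\le13\mu/(c_{\min}n)$. \quad$\square$

\appendix

\section{Technical Lemma}\label{sec:tech}

The following inequality and its proof are standard.

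\begin{Lemma}[Bernstein's inequality for products]\label{lm:bernstein}
Let $(\xi_i,\eta_i)$, $1\le i\le n$, be independent copies of a pair $(\xi,\eta)$ of possibly dependent random variables. Suppose that $a_1,a_2>0$ satisfy $\bbE e^{\theta\xi}\le e^{a_1^2\theta^2/2}$ and $\bbE e^{\theta\eta}\le e^{a_2^2\theta^2/2}$ for all $\theta\in\bbR$. Then, for $0<\delta\le1$,
\[
\bbP\left(\Bigl|\frac1n\sum_{i=1}^n\xi_i\eta_i-\bbE\,\xi\eta\Bigr|>4a_1a_2\delta\right)\le2e^{-n\delta^2/2}.
\]
\end{Lemma}

{\bf\noindent Proof of Lemma \ref{lm:bernstein}.}
Rescale so that $a_1=a_2=1$. If $g\sim N(0,1)$ is independent of $\xi$, then
\[
\bbE e^{\xi^2/4}=\bbE e^{g\xi/\sqrt2}\le\bbE e^{g^2/4}=\sqrt2,
\]
and the same holds for $\eta$. The variable $Y=\xi\eta/4$ satisfies $|Y|\le(\xi^2+\eta^2)/8$, so $\bbE e^{|Y|}\le\sqrt2$ by Cauchy--Schwarz. For $|\theta|\le1$, the exponential series gives $e^{\theta Y}\le1+\theta Y+\theta^2(e^{|Y|}-1)$. Since $\sqrt2-1<1/2$,
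\[
\bbE e^{\theta Y}\le1+\theta\,\bbE Y+\theta^2/2\le\exp(\theta\,\bbE Y+\theta^2/2).
\]
By independence and Markov's inequality with $\theta=\pm\delta$, each of the two tails has probability at most $e^{-n\delta^2+n\delta^2/2}$. \quad$\square$

\end{document}
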